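\documentclass[oneside, 10pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{url, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Mack}{\mathsf{Mack}}
\newcommand{\MM}{\mf M}
\newcommand{\NN}{\mf N}
\newcommand{\FF}{\mf F}
\newcommand{\PP}{\mf P}
\newcommand{\XX}{\mf X}
\newcommand{\KK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\In}{\mathrm I}
\newcommand{\Ipm}{\mathrm I^{\pm}}
\newcommand{\bDelta}{\overline\Delta}
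\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{The Motivic Hall Algebra is an Enveloping Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The involutions in the inertia stack define a cocommutative coproduct on the motivic Hall algebra of an exact category of any homological dimension. We deduce that the Hall algebra is the universal enveloping algebra of its virtually indecomposable elements, provided tensor products are formed in families. With ordinary tensor products this is false. This answers a question of Behrend and Ronagh. We then prove the no-poles theorem without inverting $q-1$. As a result, Joyce's invariants of curves, quivers and Calabi--Yau threefolds lift, together with their wall-crossing formulas, to the Grothendieck ring of dg categories. Finally, the class of the inertia stack of any Artin stack with affine stabilizers is regular at $q=1$, but it can have a pole at $q=-1$.
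\end{abstract}

\tableofcontents

\section{Introduction}

Stacks in this paper are algebraic and locally of finite type over $\mb C$, with quasi-compact separated diagonal and affine stabilizers. Varieties may be reducible. Grothendieck groups have rational coefficients and are defined by the scissor relations alone. We put $q=[\mb A^1]\in K(\Var)$ and
$$\Lambda=K(\Var)\big[\,q^{-1},\ [\mb P^n]^{-1}:n\geq1\,\big].$$
Thus $\Lambda/(q-1)=K(\Var)/(q-1)$. The ring $\Lambda[(q-1)^{-1}]$ is Ekedahl's Grothendieck ring of stacks \cite{Ekedahl}, and $\{\XX\}$ denotes the class in it of a stack $\XX$ of finite type.

Let $\MM$ be the moduli stack of objects of an exact category, such as the coherent sheaves on a projective variety or the representations of a quiver. The \emph{motivic Hall algebra} $K(\MM)$ is spanned by the representable morphisms $X\to\MM$, with $X$ of finite type, whose stabilizers are unit groups of subalgebras of the endomorphism algebras. It has a Hall product $*$, given by extensions, and a commutative product, given by direct sums.

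Behrend and Ronagh \cite{BR} studied the operator $[\XX]\mapsto[\In\XX]$ given by the inertia stack, and diagonalized it for Deligne--Mumford stacks and for quasi-split Artin stacks. In \cite{BRHall} they applied this idea to $K(\MM)$, in order to explain Joyce's theory of generalized counting invariants. The order of vanishing at $q=1$ of the eigenvalues gives a grading $K(\MM)=\bigoplus_r K^r(\MM)$. The piece $K^{\vir}(\MM)=K^1(\MM)$ is a Lie algebra, whose elements are called \emph{virtually indecomposable}.

The introduction of \cite{BRHall} raises two problems. The first is whether $K(\MM)$ is a cocommutative Hopf algebra, and the enveloping algebra of $K^{\vir}(\MM)$. No coproduct was found there. The second is whether $\{\In\XX\}$ always comes from $K(\Var)$, as Burnside's lemma would suggest. They expected that it does not, and proved regularity at $q=1$ for the connected semisimple inertia of algebroids.

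To treat the first problem we let $K(\MM)$ vary over a base variety. This gives an object $\KK$ of a tensor category $\Mack$, defined in \S\ref{sec:mackey}, with $\KK(\mathrm{pt})=K(\MM)$. We prove the following.
\begin{enumerate}
\item Theorems \ref{thm:hopf} and \ref{thm:main}: The Hall algebra $\KK$ is a cocommutative Hopf algebra. Its primitive part $\KK^{\vir}$ satisfies $\KK^{\vir}(\mathrm{pt})=K^{\vir}(\MM)$, and
$$(\KK,*)=U(\KK^{\vir}),\qquad (\KK,\cdot)=\Sym(\KK^{\vir}).$$
The base cannot be dispensed with: already for the quiver with one loop, $K^{\vir}(\MM)$ does not generate $K(\MM)$ (Example \ref{ex:loop}).

\item Theorem \ref{thm:nopoles}: For $x\in K^{\leq r}(\MM)$, the class $(q-1)^r\{x\}$ has a canonical lift $\rho_r(x)\in\Lambda$.

\item Corollary \ref{cor:lie}: For curves, quivers and Calabi--Yau threefolds, $\rho_1$ defines a morphism of Lie algebras with coefficients in $K(\Var)/(q-1)$. Hence Joyce's invariants and wall-crossing formulas are defined for \emph{every} rational motivic measure with $q\mapsto1$, including $X\mapsto[D^b(X)]$.

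\item Theorem \ref{thm:burnside}: For every stack $\XX$ of finite type, $\{\In\XX\}$ lies in the image of $\Lambda$. It need not lie in the image of $K(\Var)[q^{-1}]$ (Example \ref{ex:enriques}).
\end{enumerate}

Coproducts were known on two other kinds of Hall algebra. Green's \cite{Green} is compatible with the product for hereditary categories, up to a twist. The one on constructible functions, with its Poincar\'e--Birkhoff--Witt theorem \cite{Riedtmann, JoyceII}, retains only Euler characteristics. Ours needs neither restriction, because no bundle relations are imposed in $K(\MM)$.

The no-poles theorem, the reduction to torus quotients that underlies it, and the Lie algebra morphism for threefolds are due to Joyce \cite{JoyceMot, JoyceII, JoyceIII}. Other proofs of the no-poles theorem are in \cite{BRHall} and, for general stacks, in \cite{BIK}. These results are stated after inverting $q-1$, or modulo $(q-1)$-power torsion. So they apply to a measure with $q\mapsto1$ only if it kills that torsion. Items 2 and 3 remove this condition.

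Our results have two limitations. We treat only the strict algebroids of \cite{BRHall}, and only over $\mb C$. We also do not insert the Behrend function, so on a threefold we lift the invariants of \cite{JoyceIV} and not those of \cite{JoyceSong}.

In \S\ref{sec:mackey} we set up the tensor category and prove a K\"unneth formula in it. The coproduct and the structure theorem are in \S\ref{sec:hopf}. The maps $\rho_r$ are constructed in \S\ref{sec:integration}. The motivic Burnside lemma is proved in \S\ref{sec:burnside}, which depends only on \S\ref{sec:toral}. Examples are collected in \S\ref{sec:examples}.

\section{Motivic Mackey functors}\label{sec:mackey}

We will often use the following fact \cite[Lem.~3.2]{Bridgeland}. A morphism of stacks of finite type which induces an equivalence on groupoids of $\mb C$-points becomes an isomorphism after stratification. Its source and target therefore have the same class.

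\subsection{The tensor category}

Let $\Corr$ be the $\mb Q$-linear category whose objects are varieties, with
$$\Hom(S,T)=K(\Var/S\times T)$$
and composition given by fibre product. The product of varieties makes it symmetric monoidal.

\begin{defn}
A \emph{motivic Mackey functor} is a $\mb Q$-linear functor $F$ from $\Corr$ to vector spaces. Elements of the spaces $F(S)$ are called \emph{sections} of $F$. The category of these functors is denoted by $\Mack$.
\end{defn}

This category is abelian, and limits and colimits are computed objectwise. As for ordinary Mackey functors, its tensor product is Day convolution \cite{Day}. Explicitly, $(F\otimes G)(U)$ is spanned by trilinear symbols $u\otimes v\otimes c$, with $u\in F(S)$, $v\in G(T)$ and $c\in\Hom(S\times T,U)$, subject to
$$F(c_1)u\otimes G(c_2)v\otimes c=u\otimes v\otimes\big(c\circ(c_1\times c_2)\big).$$
This is a symmetric monoidal structure which commutes with colimits in each variable. The unit is $\one(S)=K(\Var/S)$. A morphism $F\otimes G\to H$ is the same as a natural family of bilinear maps $F(S)\times G(T)\to H(S\times T)$.

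\subsection{Stack functions}

We fix an exact linear algebraic stack $\MM$ as in \cite{BRHall}, with the following properties. Its $\Hom$ sheaves are linear schemes of finite type, so that $\Aut(E)$ is the unit group of the finite-dimensional algebra $\End(E)$. Idempotents split, and the zero object is an open and closed point. Short exact sequences $E\to G\to F$ form an algebraic stack $\MM^{(2)}$, with morphisms
$$\MM\times\MM\xleftarrow{\ a\ }\MM^{(2)}\xrightarrow{\ b\ }\MM,$$
given by $(E,F)$ and by $G$. The morphism $a$ is of finite type and $b$ is representable. We write $z:\MM\times\MM\to\MM^{(2)}$ for the section of $a$ given by split sequences.

\begin{defn}
An \emph{$n$-fold stack function} over a variety $S$ is a morphism $X\to\MM^n\times S$, with $X$ of finite type, satisfying the following condition. If $\xi\in X(\mb C)$ lies over $(E_1,\ldots,E_n)$, then $\Aut(\xi)$ maps isomorphically onto $A_1^\times\times\cdots\times A_n^\times$ for some unital subalgebras $A_i\subseteq\End(E_i)$. The Grothendieck group of these morphisms is $\KK^{[n]}(S)$.
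\end{defn}

A correspondence $W\to S\times T$ acts by $X\mapsto X\times_SW$, so $\KK^{[n]}$ is an object of $\Mack$. We have $\KK^{[0]}=\one$, and we put $\KK=\KK^{[1]}$. For $n=1$ the subalgebra at $\xi$ is written $A_\xi$. It is the Lie algebra of $\Aut(\xi)$, so these algebras form vector bundles on the strata of a stratification of $X$. Hence $K(\MM)=\KK(\mathrm{pt})$ is the Hall algebra of strict algebroids of \cite{BRHall}.

\subsection{The K\"unneth formula}

\begin{prop}\label{prop:kunneth}
The external product $[X]\boxtimes[Y]=[X\times Y]$ defines an isomorphism $\mu:\KK^{[m]}\otimes\KK^{[n]}\to\KK^{[m+n]}$.
\end{prop}

\begin{proof}
For a morphism of varieties $g:W\to V$, let $g^*\in\Hom(V,W)$ be the class of its graph. For a variety $W$ over $U$, let $\delta_W\in\Hom(W\times W,U)$ be the class of the diagonal $W\to W\times W\times U$. Given also $h:W\to V'$, we have
\begin{equation}\label{eq:delta}
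\delta_W\circ(g^*\times h^*)=[W\to V\times V'\times U].
\end{equation}

Let $X\to\MM^m\times\MM^n\times U$ be a stack function. Let $G'$ and $G''$ be the subgroups of $\In X$ that act trivially on the image in $\MM^n$ and in $\MM^m$ respectively. Each stabilizer is the product of the fibres of $G'$ and $G''$. Call $X$ \emph{good} if it is a gerbe over a variety $W$, and $G'$ and $G''$ are flat over $X$. By generic flatness every stack function has a stratification by good ones.

For good $X$, let $X'$ and $X''$ be the rigidifications of $X$ along $G''$ and $G'$ respectively \cite[Thm.~A.1]{AOV}. They are gerbes over $W$, with stabilizers the fibres of $G'$ and $G''$. The morphisms from $X$ to $\MM^m$, $\MM^n$ and $U$ factor through $X'$, $X''$ and $W$. The morphism of gerbes $X\to X'\times_WX''$ is an isomorphism on stabilizers, and so is an isomorphism. Put
$$\kappa[X]=[X'\to\MM^m\times W]\otimes[X''\to\MM^n\times W]\otimes\delta_W.$$
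If $W$ is stratified by subvarieties $W_i$, then $\delta_W=\sum_i[W_i\to W\times W\times U]$, and \eqref{eq:delta} gives $\kappa[X]=\sum_i\kappa[X|_{W_i}]$. So $\kappa$ extends to a linear map on $\KK^{[m+n]}(U)$, and $\mu\kappa=\id$.

It remains to see that $\kappa$ is surjective. If a stack function $Y$ over $S$ is a gerbe over $V$, its class is the image of $[Y\to\MM^m\times V]$ under the graph of $V\to S$. Hence $(\KK^{[m]}\otimes\KK^{[n]})(U)$ is spanned by the symbols
$$[Y\to\MM^m\times V]\otimes[Y'\to\MM^n\times V']\otimes[W\to V\times V'\times U],$$
where $Y\to V$ and $Y'\to V'$ are gerbes. By \eqref{eq:delta} such a symbol equals $[Y_W]\otimes[Y'_W]\otimes\delta_W$, which is $\kappa[Y_W\times_WY'_W]$.
\end{proof}

We identify $\KK^{\otimes n}$ with $\KK^{[n]}$ from now on. In particular, two morphisms out of $\KK^{[n]}$ are equal if they agree on external products.

\section{The Hopf algebra of stack functions}\label{sec:hopf}

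\subsection{The two products}

For sections $x$ and $y$ of $\KK$ put
$$x*y=b_*a^*(x\boxtimes y),\qquad x\cdot y=b_*z_*(x\boxtimes y).$$
Both are sections of $\KK$. For the first, consider a point given by $\xi$, $\eta$ and a sequence $E\to G\to F$. Its stabilizer is the unit group of the algebra of endomorphisms of the sequence that induce an element of $A_\xi$ on $E$ and of $A_\eta$ on $F$. For the second, the algebra is $A_\xi\times A_\eta$.

Both products are associative \cite{JoyceII, BRHall}, and the second is commutative. They are natural in the base, so they are morphisms $\KK\otimes\KK\to\KK$. The zero object gives their common unit $\iota:\one\to\KK$. Restriction to the zero object gives a morphism $\varepsilon:\KK\to\one$, which is multiplicative for both.

\subsection{Involutions and the coproduct}

For any stack $X$ let $\Ipm X\subseteq\In X$ be the closed substack of pairs $(\xi,g)$ with $g^2=1$. The functor $\Ipm$ commutes with fibre products and stratifications, and $\Ipm S=S$ for a variety $S$.

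An involution of an object splits it into two eigenobjects. The same holds for an exact sequence, since direct summands of exact sequences are exact \cite[Cor.~2.18]{Buhler}. Therefore
\begin{equation}\label{eq:involutions}
\Ipm\MM=\MM\times\MM,\qquad \Ipm\MM^{(2)}=\MM^{(2)}\times\MM^{(2)}.
\end{equation}
Under these identifications $\Ipm a$, $\Ipm b$ and $\Ipm z$ become $a\times a$, $b\times b$ and $z\times z$, up to the order of the factors.

Let $X\to\MM\times S$ be a stack function. An involution $g$ of $\xi$ is the same as a decomposition $1=e_++e_-$ into orthogonal idempotents of $A_\xi$, with $g=e_+-e_-$. Its centralizer is $(e_+A_\xi e_+)^\times\times(e_-A_\xi e_-)^\times$. So $\Ipm X\to\MM^2\times S$ is a $2$-fold stack function.

\begin{defn}
The \emph{coproduct} $\Delta:\KK\to\KK\otimes\KK$ is given by $\Delta[X]=[\Ipm X]$.
\end{defn}

Put $p=\id-\iota\varepsilon$. We write $\Delta^{(n)}:\KK\to\KK^{\otimes n}$ for the iterated coproduct, and $\bDelta^{(n)}=p^{\otimes n}\Delta^{(n)}$.

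\begin{thm}\label{thm:hopf}
With either product, $(\KK,\Delta,\varepsilon)$ is a cocommutative Hopf algebra in $\Mack$. Every section of $\KK$ is killed by $\bDelta^{(n)}$ for large $n$.
\end{thm}

\begin{proof}
Apply $\Ipm$ to the fibre product that defines $[X]*[Y]$. By \eqref{eq:involutions},
$$\Ipm\big((X\times Y)\times_{\MM^2}\MM^{(2)}\big)=(\Ipm X\times\Ipm Y)\times_{\MM^2\times\MM^2}\big(\MM^{(2)}\times\MM^{(2)}\big).$$
The right side is the Hall product of $\Delta[X]$ and $\Delta[Y]$ for the exact stack $\MM\times\MM$. On $\KK^{[2]}$ this is the product of the algebra $\KK\otimes\KK$, because the two agree on external products. So $\Delta$ is multiplicative for $*$. The same argument with $z$ treats the commutative product. Clearly $\Delta$ preserves the unit.

Every $A_\xi^\times$ contains the central element $-1$. So the closed substack of $\In X$ where $g$ acts as $-1$ maps to $X$ by an equivalence on $\mb C$-points. After stratifying $X$, we may therefore regard $-1$ as a central section of $\In X$. Then $g\mapsto-g$ is an automorphism of $\Ipm X$ which exchanges the two factors of $\MM^2$. This proves cocommutativity. The loci $g=1$ and $g=-1$ are copies of $X$, which gives the counit axioms.

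The morphism $\Delta\otimes\id$ sends a $2$-fold stack function to its stack of involutions that are trivial on the second object. Indeed, this operation is natural in the base and is correct on external products. Hence $(\Delta\otimes\id)\Delta[X]$ classifies pairs of commuting involutions $(g,h)$ acting on three summands by the signs $(+,+,-)$ and $(+,-,+)$. Likewise $(\id\otimes\Delta)\Delta[X]$ classifies pairs acting by $(+,-,-)$ and $(+,+,-)$. The map $(g,h)\mapsto(gh,g)$ identifies these stacks over $\MM^3\times S$. This proves coassociativity.

It follows that
\begin{equation}\label{eq:En}
\bDelta^{(n)}[X]=[E_nX\to\MM^n\times S],
\end{equation}
where the points of $E_nX$ are the points $\xi$ of $X$ with an ordered decomposition of $1\in A_\xi$ into $n$ non-zero orthogonal idempotents. This stack is empty once $n$ exceeds the dimensions of all the $A_\xi$. The antipode is the convolution series $\sum_n(-1)^np^{\star n}$, which is finite on each section.
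\end{proof}

\subsection{Primitive elements and eigenspaces}

Let $\KK^{\vir}\subseteq\KK$ be the subfunctor of sections with $\Delta x=x\boxtimes1+1\boxtimes x$. It is a Lie algebra in $\Mack$ under the commutator of $*$.

We recall how the grading of $K(\MM)$ is described in the introduction of \cite{BRHall}. Regard $E_n$ as an operator on $K(\MM)$, by way of $E_nX\to X\to\MM$. If $\pi_r$ is the projection onto $K^r(\MM)$, then
\begin{equation}\label{eq:BR}
\sum_r t^r\pi_r=\sum_n\binom tn E_n.
\end{equation}

\begin{thm}\label{thm:main}
The canonical morphisms of algebras
$$U(\KK^{\vir})\to(\KK,*),\qquad \Sym(\KK^{\vir})\to(\KK,\cdot)$$
are isomorphisms in $\Mack$. The second identifies $(\Sym^r\KK^{\vir})(\mathrm{pt})$ with $K^r(\MM)$. In particular $\KK^{\vir}(\mathrm{pt})=K^{\vir}(\MM)$. Moreover,
$$K^{\leq r}(\MM)=\{x\in K(\MM):\bDelta^{(n)}x=0\text{ for all }n>r\}.$$
\end{thm}

\begin{proof}
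We follow the proof of the Milnor--Moore theorem by Eulerian idempotents \cite{Patras, Cartier}, checking that it works in $\Mack$. Fix one of the two products and write $m^{(r)}$ for its iterates. Put $P=\KK^{\vir}$, and view $\Sym^rP$ as the image of the symmetrizer on $P^{\otimes r}$.

Every power series in $p$ for the convolution product $\star$ is finite on each section, and so defines an endomorphism of $\KK$. Put
$$e=\sum_{n\geq1}\frac{(-1)^{n-1}}n\,p^{\star n},\qquad \Psi^k=\id^{\star k}=\sum_{r\geq0}\frac{k^r}{r!}\,e^{\star r}\quad(k\in\mb N).$$
By cocommutativity, $\Psi^k=m^{(k)}\Delta^{(k)}$ is a morphism of coalgebras. On each section, both sides of $\Delta\Psi^k=(\Psi^k\otimes\Psi^k)\Delta$ are polynomial in $k$. Their linear terms show that $e$ takes values in $P$. Since $e$ is the identity on $P$, it is a projection onto $P$. Define
$$\sigma=\sum_r m^{(r)}:\Sym P\to\KK,\qquad \tau=\sum_r\frac1{r!}\,e^{\otimes r}\Delta^{(r)}:\KK\to\Sym P.$$
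Then $\sigma\tau=\Psi^1=\id$. Since $\Delta$ is multiplicative, on $P^{\otimes r}$ we have
\begin{equation}\label{eq:triangular}
\bDelta^{(n)}m^{(r)}=0\quad(n>r),\qquad \bDelta^{(r)}m^{(r)}=\sum_{w\in S_r}w.
\end{equation}
As $e=ep$, the endomorphism $\tau\sigma$ is triangular with identities on the diagonal. So $\sigma$ is an isomorphism. For the commutative product this is the second isomorphism of the theorem.

For the Hall product, $\sigma$ factors as $\Sym P\to U(P)\to\KK$. The first arrow is an epimorphism, by induction on the degree. Indeed $P^{\otimes r}$ is the sum of $\Sym^rP$ and the images of the operators $1-s$, for adjacent transpositions $s$, and in $U(P)$ these images come from $P^{\otimes(r-1)}$. Since the composite is an isomorphism, so are both arrows.

Now take the commutative product. Then $\Psi^2$ is an algebra endomorphism which is $2$ on $P$, so it is $2^r$ on $\Sym^rP$. On $K(\MM)$ we have $p^{\star n}=E_n$ by \eqref{eq:En}. Hence $\Psi^2=E_0+2E_1+E_2$, which is $\sum_r2^r\pi_r$ by \eqref{eq:BR}. So the two gradings agree. The description of $K^{\leq r}(\MM)$ follows from \eqref{eq:triangular}.
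\end{proof}

Thus $K^{\leq r}(\MM)$ is the Poincar\'e--Birkhoff--Witt filtration. This explains the theorem of \cite{BRHall} that it is multiplicative with commutative associated graded algebra. The next statement explains why the eigenvalues found there are products.

\begin{cor}
The inertia operator preserves $\KK^{\vir}$, and on $\KK=\Sym(\KK^{\vir})$ it is the algebra endomorphism induced by its restriction to $\KK^{\vir}$.
\end{cor}

\begin{proof}
Centralizers in unit groups of algebras are again such groups, so $\In$ acts on each $\KK^{[n]}$. It commutes with external products, and hence with the commutative product. Also $\Ipm\In X=\In\Ipm X$, so it commutes with $\Delta$.
\end{proof}

Suppose that $\MM=\bigsqcup_{\gamma\in\Gamma}\MM_\gamma$ is graded by an abelian group $\Gamma$, additively in exact sequences, and that $\MM_0$ is the zero object. Let $\NN\subseteq\MM$ be a non-empty open substack such that $E\oplus F$ lies in $\NN$ if and only if $E$ and $F$ do. Assume that each $\NN_\gamma$ is of finite type, and that each $\gamma$ has finitely many expressions as a sum of degrees of non-zero objects of $\NN$. Semistable objects of a fixed slope are the usual example.

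Put $\delta=\sum_\gamma[\NN_\gamma]$. Since $\Ipm\NN=\NN\times\NN$, we have $\Delta\delta=\delta\boxtimes\delta$. The logarithm of a group-like element is primitive. So we recover the theorem of \cite{JoyceIII, BRHall} that, for $\gamma\neq0$,
\begin{equation}\label{eq:epsilon}
\epsilon_\gamma(\NN)=\sum_{n\geq1}\frac{(-1)^{n-1}}n\sum_{\substack{\gamma_1+\cdots+\gamma_n=\gamma\\ \gamma_i\neq0}}[\NN_{\gamma_1}]*\cdots*[\NN_{\gamma_n}]
\end{equation}
is virtually indecomposable.

\section{Integration without inverting $q-1$}\label{sec:integration}

\subsection{Toral stacks}\label{sec:toral}

Let $Z$ be a stack of finite type. Stratify it by gerbes $Z_i\to W_i$ over varieties, with stabilizers of constant dimension $d_i$, and put
$$c_r(Z)=\sum_{d_i\leq r}(q-1)^{r-d_i}[W_i]\in K(\Var).$$
This does not depend on the stratification, and it is additive in $Z$.

We call $Z$ \emph{toral} if it is the quotient $[Y/T]$ of an algebraic space of finite type by a torus. A stack of finite type which is representable over a toral stack is toral. Only finitely many subgroups $D\subseteq T$ occur as stabilizers on $Y$, and torsors under the torus $T/D$ are Zariski locally trivial. Hence a toral stack has a stratification by stacks $U\times BD$, where $U$ is a variety and $D$ is a diagonalizable group. Since $\{BD\}=(q-1)^{-\dim D}$, we get
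\begin{equation}\label{eq:class}
c_r(Z)=(q-1)^r\{Z\}\quad\text{in }\Lambda[(q-1)^{-1}]
\end{equation}
for toral $Z$ with stabilizers of dimension at most $r$.

A \emph{tower} is a composite of projectivizations of vector bundles and of torsors under vector bundles, each of constant rank. Its \emph{fibre class} is the product of the classes of the successive fibres, which is a unit of $\Lambda$. A \emph{splitting tower} is a tower with toral source.

The stack of ordered decompositions of a vector bundle into lines is a tower. It is a splitting tower if the base is of finite type and its stabilizers act faithfully on the bundle. Every stack of finite type has a stratification by stacks that carry such a bundle \cite[Prop.~3.5.9]{Kresch}.

\begin{lem}\label{lem:tower}
Let $Z$ be toral, with stabilizers of dimension at most $r$. If $Z'\to Z$ is a tower with fibre class $f$, then $c_r(Z')=f\,c_r(Z)$.
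\end{lem}

\begin{proof}
We may assume that the tower has one step, and that $Z=U\times BD$ with $U$ affine. Torsors under vector bundles on $Z$ are then trivial. After stratifying $U$, the vector bundle comes from a representation of $D$. So $Z'=U\times[F/D]$, where $F$ is an affine or projective space on which $D$ acts diagonally.

Stratify $F$ by its coordinate tori. On each of them $D$ acts through a homomorphism $D\to\mb G_m^k$, with kernel of some dimension $d\leq r$. The stack $[\mb G_m^k/D]$ is a gerbe over the cokernel, which is a torus of dimension $k-\dim D+d$. Therefore
\begin{equation}\label{eq:torus}
c_r[\mb G_m^k/D]=(q-1)^{r-\dim D+k}.
\end{equation}
Summing over the strata proves the lemma.
\end{proof}

Note that \eqref{eq:torus} needs only $d\leq r$.

For a stack $\NN$, let $R(\NN)$ be the Grothendieck group of stacks of finite type with a representable morphism to $\NN$. It is graded by the dimension of the stabilizers. We denote pullbacks by restriction bars.

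\begin{defn}
An element $w\in R(\NN)$ has \emph{rank at most $r$} if, for every toral $\PP$ and every representable morphism $\PP\to\NN$, the components of $w|_\PP\in R(\PP)$ of stabilizer dimension greater than $r$ vanish.

For such $w$, choose an open substack of finite type that supports it. Stratify this substack so that the strata $\NN_i$ have splitting towers $\FF_i\to\NN_i$, with fibre classes $f_i$, and put
$$\rho_r(w)=\sum_i f_i^{-1}\,c_r(w|_{\FF_i})\in\Lambda.$$
\end{defn}

The bound on the rank is preserved by restriction to locally closed substacks.

\begin{prop}\label{prop:rho}
The element $\rho_r(w)$ does not depend on the choices. Its image in $\Lambda[(q-1)^{-1}]$ is $(q-1)^r\{w\}$, and $\rho_{r+1}(w)=(q-1)\rho_r(w)$. If $g:\NN\to\NN'$ is representable, then $g_*w$ has rank at most $r$ and $\rho_r(g_*w)=\rho_r(w)$.
\end{prop}

\begin{proof}
Refining the stratification and restricting the towers changes nothing. So let $\FF$ and $\FF'$ be splitting towers over the same stratum, with fibre classes $f$ and $f'$, and let $\FF''$ be their fibre product. The class $w|_\FF$ is a combination of toral stacks over $\FF$ with stabilizers of dimension at most $r$. The same holds for $\FF'$. By Lemma \ref{lem:tower},
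$$f'\,c_r(w|_\FF)=c_r(w|_{\FF''})=f\,c_r(w|_{\FF'}).$$
This proves independence. The second claim follows from \eqref{eq:class}, since $\{\cdot\}$ is multiplicative in towers, and the third is clear. For the last, toral stacks and splitting towers over $\NN'$ pull back to toral stacks and splitting towers over any open substack of finite type of $\NN$.
\end{proof}

\subsection{The no-poles theorem}

The coproduct computes the fixed loci of tori, and so it controls the rank.

\begin{lem}\label{lem:rank}
Let $x\in K^{\leq r}(\MM)$ and $y\in K^{\leq s}(\MM)$, and put $m=r+s$.
\begin{enumerate}[label=(\arabic*)]
\item The element $x\boxtimes y\in R(\MM\times\MM)$ has rank at most $m$.
\item If $m\geq1$, then $w=a^*(x\boxtimes y)-z_*(x\boxtimes y)\in R(\MM^{(2)})$ has rank at most $m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to test on stacks $\PP=U\times BD$ with $U$ connected. A stack representable over $\PP$ has the form $Z=[Z_0/D]$, with $Z_0$ an algebraic space over $U$. For a subtorus $H\subseteq D$ put $Z^H=[Z_0^H/D]$. This defines an operator on $R(\PP)$. The part of $Z$ of stabilizer dimension $d$ is the sum, over the subtori $H$ of dimension $d$, of the corresponding parts of $Z^H$. So for $v\in R(\PP)$, the component of dimension $d$ vanishes if $v^H=0$ for all such $H$.

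(1) Let $\PP\to\MM\times\MM$ be representable, given by families $E$ and $F$, and put $v=(x\boxtimes y)|_\PP$. Under $H$ the two families decompose into $n_1$ and $n_2$ non-zero weight objects. This gives a morphism $\PP\to\MM^{n_1}\times\MM^{n_2}$. As $H$ acts faithfully on the pair $(E,F)$, the weights embed $H$ in $\mb G_m^{n_1+n_2}$.

Let $X$ be a stack function, and let $\xi$ be a point of $X$ over a fibre of $E$. Distinct characters are linearly independent, so the image of $H$ lies in $A_\xi^\times$ if and only if the $n_1$ weight projectors lie in $A_\xi$. On $\mb C$-points, $E_{n_1}X\to X\times_\MM\MM^{n_1}$ is fully faithful, and its image among decompositions into non-zero summands is given by this same condition. Arguing likewise for $F$ and using \eqref{eq:En}, we get
$$v^H=\big(\bDelta^{(n_1)}x\boxtimes\bDelta^{(n_2)}y\big)\big|_\PP.$$
By Theorem \ref{thm:main}, this vanishes unless $n_1\leq r$ and $n_2\leq s$. In particular it vanishes if $\dim H>m$.

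(2) Let $\PP\to\MM^{(2)}$ be representable, given by a family $E\to G\to F$. Automorphisms of a sequence which are trivial on $E$ and $F$ are unipotent, so the composite $\PP\to\MM\times\MM$ is also representable. Keep the notation of (1), and let $\Sigma\to U$ be the space of splittings of the family. Then
$$(w|_\PP)^H=v^H-v^H\times_\PP[\Sigma^H/D].$$
Suppose that $\dim H\geq m$. If $v^H=0$, we are done. Otherwise $n_1+n_2\leq m$, and so $H=\mb G_m^{n_1+n_2}$. Then $H$ contains an involution acting by $-1$ on $E$ and by $1$ on $F$. Its eigenobjects give the only $H$-invariant splitting of each sequence in the family. So $\Sigma^H\to U$ is bijective, and the two terms cancel.
\end{proof}

\begin{thm}[No poles]\label{thm:nopoles}
There are canonical linear maps $\rho_r:K^{\leq r}(\MM)\to\Lambda$ such that $\rho_r(x)$ lifts $(q-1)^r\{x\}$. For $x\in K^{\leq r}(\MM)$ and $y\in K^{\leq s}(\MM)$ they satisfy
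$$\rho_{r+1}(x)=(q-1)\rho_r(x),\qquad \rho_{r+s}(x\cdot y)=\rho_{r+s}(x\boxtimes y)=\rho_r(x)\rho_s(y).$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:rank}(1) with $y=1$, the element $x$ has rank at most $r$. Proposition \ref{prop:rho} now gives everything except the last equality. For that one, compute with products of splitting towers. We have $c_{r+s}(Z\times Z')=c_r(Z)c_s(Z')$ whenever the stabilizers of $Z$ and $Z'$ have dimension at most $r$ and $s$.
\end{proof}

\subsection{The Lie bracket}

A formula for $\rho_2([x,y])$ would determine $\rho_1([x,y])$ only up to classes killed by $q-1$. So we compute the difference of the two products directly, one step lower in the filtration. For the rest of this section we assume the following.

\begin{enumerate}[label=(L)]
\item Every substack of finite type of $\MM\times\MM$ has a stratification such that, over each stratum, $a$ is the projection from $[V^1/V^0]$ for a morphism of vector bundles $V^0\to V^1$, and $z$ is the zero section. The automorphism $(t,1)$ of $(E,F)$ acts on $V^0$ and $V^1$ by the scalar $t$.
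\end{enumerate}

For representations of a quiver, take the standard complex that computes $\Ext^*(F,E)$. For coherent sheaves on a projective variety, stratify so that the relative $\Ext^i(F,E)$, for $i\leq2$, are locally free and commute with base change, and so that the strata have the resolution property. Then resolve $\tau_{\leq1}R\!\Hom(F,E)$ by two vector bundles and take their parts of weight one. In all cases $\rk V^1-\rk V^0$ is the value of the constructible function
$$\nu(E,F)=\dim\Ext^1(F,E)-\dim\Hom(F,E).$$

\begin{thm}\label{thm:product}
Let $x\in K^{\leq r}(\MM)$ and $y\in K^{\leq s}(\MM)$, with $m=r+s\geq1$. Then in $\Lambda$,
$$\rho_{m-1}(x*y-x\cdot y)=\sum_{k\in\mb Z}\frac{q^k-1}{q-1}\;\rho_m\big((x\boxtimes y)|_{\nu=k}\big),$$
where the fractions denote Laurent polynomials in $q$.
\end{thm}

\begin{proof}
We have $x*y-x\cdot y=b_*w$, with $w$ as in Lemma \ref{lem:rank}. By Proposition \ref{prop:rho} the left side is $\rho_{m-1}(w)$. It suffices to compute the contribution of one stratum $\NN$ as in (L). We may assume that $\NN$ is connected and carries a vector bundle on which its stabilizers act faithfully.

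Decompose this bundle into weight bundles for the central automorphisms $(t,1)$. Let $\FF\to\NN$ be the tower of decompositions of each weight bundle into lines, and let $f$ be its fibre class. This is a splitting tower, and the automorphisms $(t,1)$ lie in all its stabilizers. They also lie in all stabilizers of a product of two stack functions. By Lemma \ref{lem:rank}(1) we can therefore write
$$(x\boxtimes y)|_\FF=\sum_i\lambda_i\,[U_i\times BD_i\to\FF],\qquad\lambda_i\in\mb Q,$$
where $\dim D_i\leq m$ and each $D_i$ contains the elements $(t,1)$. We may assume that on $U_i\times BD_i$ the bundles $V^0$ and $V^1$ come from representations $V_i^0$ and $V_i^1$ of $D_i$. Let $n_0$ and $n_1$ be their dimensions.

The composite $V^1\times_\NN\FF\to V^1\to[V^1/V^0]$ is a splitting tower with fibre class $q^{n_0}f$. The pullback of the zero section $z$ along $V^1\to[V^1/V^0]$ is $V^0$. So the contribution of $\NN$ to $\rho_{m-1}(w)$ is
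$$q^{-n_0}f^{-1}\sum_i\lambda_i[U_i]\,\big(c_{m-1}[V_i^1/D_i]-c_{m-1}[V_i^0/D_i]\big).$$
In each difference the two origins cancel. On every other coordinate torus the elements $(t,1)$ act freely, so the stabilizers have dimension at most $m-1$ and \eqref{eq:torus} applies. The difference is therefore
$$(q-1)^{m-\dim D_i}\sum_{j\geq1}\left(\binom{n_1}j-\binom{n_0}j\right)(q-1)^{j-1}=(q-1)^{m-\dim D_i}\,\frac{q^{n_1}-q^{n_0}}{q-1}.$$
Finally, $f^{-1}\sum_i\lambda_i[U_i](q-1)^{m-\dim D_i}=\rho_m((x\boxtimes y)|_\NN)$, and $n_1-n_0$ is the value of $\nu$ on $\NN$.
\end{proof}

Suppose now that $\MM$ is graded by $\Gamma$, and that there is an alternating bilinear form on $\Gamma$ with
\begin{equation}\label{eq:form}
\nu(E,F)-\nu(F,E)=\langle\beta,\gamma\rangle\qquad(E\in\MM_\beta,\ F\in\MM_\gamma).
\end{equation}
Let $\chi$ be the Euler form. For a quiver or a smooth projective curve, \eqref{eq:form} holds with $\langle\beta,\gamma\rangle=\chi(\beta,\gamma)-\chi(\gamma,\beta)$. For a smooth projective threefold with trivial canonical bundle, it holds with $\langle\beta,\gamma\rangle=\chi(\beta,\gamma)$, by Serre duality.

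\begin{cor}\label{cor:lie}
Give $\bigoplus_{\gamma}\big(K(\Var)/(q-1)\big)u^\gamma$ the bracket $[u^\beta,u^\gamma]=\langle\beta,\gamma\rangle u^{\beta+\gamma}$. The map which sends $x\in K^{\vir}(\MM)$ of degree $\gamma$ to $\rho_1(x)u^\gamma$ is a morphism of Lie algebras.
\end{cor}

\begin{proof}
Let $x$ and $y$ have degrees $\beta$ and $\gamma$. Then $[x,y]=(x*y-x\cdot y)-(y*x-y\cdot x)$. Stratify the support of $x\boxtimes y$ by substacks $\NN$ on which $\nu(E,F)$ and $\nu(F,E)$ are constant. Modulo $q-1$, Theorem \ref{thm:product} gives
$$\rho_1([x,y])\equiv\sum_\NN\big(\nu(E,F)-\nu(F,E)\big)\,\rho_2\big((x\boxtimes y)|_\NN\big)=\langle\beta,\gamma\rangle\,\rho_2(x\boxtimes y).$$
By Theorem \ref{thm:nopoles}, this is $\langle\beta,\gamma\rangle\rho_1(x)\rho_1(y)$.
\end{proof}

\subsection{Invariants with values in categories}

Let $K(\dg)$ be the $\mb Q$-algebra spanned by smooth and proper pretriangulated dg categories, modulo semiorthogonal decompositions. Bondal, Larsen and Lunts \cite{BLL} constructed a ring homomorphism $K(\Var)\to K(\dg)$ which sends a smooth projective variety $X$ to $[D^b(X)]$. It sends $q$ to $1$, and so it extends to $\Lambda$. For $\NN$ as in \eqref{eq:epsilon}, define
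$$J_\gamma(\NN)\in K(\dg)$$
to be the image of $\rho_1(\epsilon_\gamma(\NN))$.

By Corollary \ref{cor:lie}, any Lie identity among elements $\epsilon_\gamma(\NN)$ also holds among the elements $J_\gamma(\NN)u^\gamma$. Joyce's wall-crossing formula \cite[\S5]{JoyceIV} is such an identity: under its finiteness hypotheses, it writes the $\epsilon_\gamma$ of one stability condition as a rational combination of iterated commutators of those of another. So it holds for the $J_\gamma$, with the same coefficients as for the numerical invariants. Example \ref{ex:gerbe} identifies $J_\gamma$ for a smooth projective moduli space of stable objects.

\section{The class of an inertia stack}\label{sec:burnside}

In this section the stabilizers are arbitrary affine groups, and no quasi-splitness is assumed.

\begin{thm}[Motivic Burnside lemma]\label{thm:burnside}
For every stack $\XX$ of finite type, $\{\In\XX\}$ lies in the image of $\Lambda\to\Lambda[(q-1)^{-1}]$.
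\end{thm}

\begin{proof}
We may assume that there is a splitting tower $\FF\to\XX$, with fibre class $f$. Then $\{\In\XX\}=f^{-1}\{\In\XX\times_\XX\FF\}$. Consider a stratum $U\times BD$ of $\FF$. Let $G\to U$ be the automorphism group of the resulting family $U\to\XX$. It contains the constant group $D$, and the part of $\In\XX\times_\XX\FF$ over this stratum is the toral stack $[G/D]$, with $D$ acting by conjugation.

For a subgroup $C\subseteq D$, let $G_C\subseteq G$ be the locus of elements whose centralizer in $D$ is $C$. Let $Q$ be its quotient by the free action of $D/C$. By \eqref{eq:class},
$$\{[G_C/D]\}=(q-1)^{-\dim C}\,[Q].$$
It suffices to show that $[Q]$ is divisible by $(q-1)^{\dim C}$ in $K(\Var)$.

Since $D$ is commutative, left multiplication by the torus $C^0$ preserves $G_C$ and commutes with conjugation by $D$. So $C^0$ acts on $Q$. Suppose that $c\in C^0$ fixes the image of $g\in G_C$. Then $c$ commutes with $g$, and $cg$ is conjugate to $g$. In a faithful representation of the fibre of $G$ containing $g$, the eigenvalues of $c$ are therefore ratios of eigenvalues of $g$. As $C^0$ is diagonalizable, this leaves finitely many possibilities for $c$.

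Thus $C^0$ acts on $Q$ with finite stabilizers. So $Q$ has a stratification by products of varieties with tori of dimension $\dim C$, as required.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}\label{ex:loop}
We show that Theorem \ref{thm:main} fails for $K(\Var)$-modules. Let $\MM$ be the stack of finite-dimensional $\mb C[t]$-modules, graded by dimension. Then $\MM_1=\mb A^1\times B\mb G_m$. The part of $K(\MM)$ of degree $1$ is $K(\Var/\mb A^1)$, and the part of $\KK^{[2]}(\mathrm{pt})$ of bidegree $(1,1)$ is $K(\Var/\mb A^2)$. For $x$ of degree $2$, let $\phi(x)$ be the function on $\mb C^2$ given by the Euler characteristics of the fibres of $\bDelta^{(2)}x$.

If $x$ is virtually indecomposable, then $\phi(x)=0$. If $x$ and $y$ have degree $1$, then $\bDelta^{(2)}(x*y)=x\boxtimes y+y\boxtimes x$. So on the degree $2$ part of the $K(\Var)$-subalgebra generated by $K^{\vir}(\MM)$, the values of $\phi$ are finite sums of functions $g(\lambda)h(\mu)$.

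On the other hand, let $x$ be the class of $\mb A^1\times B\mb G_m^2\to\MM$, given by $\lambda\mapsto\mb C_\lambda\oplus\mb C_\lambda$, where $\mb C_\lambda=\mb C[t]/(t-\lambda)$. Then $\phi(x)$ is twice the characteristic function of the diagonal. As a matrix indexed by $\mb C\times\mb C$ it has infinite rank. Hence $x$ is not in that subalgebra.
\end{ex}

\begin{ex}
Let $\MM$ be the stack of vector spaces, and let $T\subset\GL_2$ be the diagonal torus. We have $\bDelta^{(2)}[B\GL_2]=[B\mb G_m]\boxtimes[B\mb G_m]$, and $\bDelta^{(2)}[BT]$ is twice this class. So
$$x=[B\GL_2]-\tfrac12[BT]$$
is primitive. The morphism $BT\to B\GL_2$ is a splitting tower with fibre class $q(q+1)$, and
$$x|_{BT}=[BT]-\tfrac12[(\GL_2/T)/T].$$
The two fixed points of $T$ on $\GL_2/T$ cancel the first term. The other points have one-dimensional stabilizers. Their orbit space consists of four points and a copy of $\mb G_m\smallsetminus\{1\}$. Therefore
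$$\rho_1(x)=-\frac{q+2}{2q(q+1)}.$$
\end{ex}

\begin{ex}\label{ex:gerbe}
Suppose that $\NN_\gamma$ consists of stable objects and is a $\mb G_m$-gerbe over a connected smooth projective variety $M$. Then $\epsilon_\gamma(\NN)=[\NN_\gamma]$. Let $\alpha$ be the Brauer class of the gerbe, and let $d$ be its order.

Choose a vector bundle $V$ of weight one and rank $n$ on $\NN_\gamma$, and let $P\to M$ be the associated Brauer--Severi variety. The tautological line bundle gives $\mb P(V)=P\times B\mb G_m$. So $\mb P(V)\to\NN_\gamma$ is a splitting tower, and $\rho_1[\NN_\gamma]=[P]/[\mb P^{n-1}]$. By \cite{Bernardara}, $D^b(P)$ has a semiorthogonal decomposition into the twisted categories $D^b(M,\alpha^j)$, for $j$ running over the residues modulo $n$. Hence
$$J_\gamma(\NN)=\frac1d\sum_{j=0}^{d-1}\,[D^b(M,\alpha^j)].$$
For a fine moduli space this is $[D^b(M)]$.
\end{ex}

\begin{ex}\label{ex:enriques}
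Denominators other than $q$ do occur in Theorem \ref{thm:burnside}. We detect them by torsion in cohomology, following Ekedahl \cite{Ekedahl, EkedahlApprox}. By Bittner's presentation \cite{Bittner}, the mod $2$ Poincar\'e polynomial of smooth projective varieties extends to a ring homomorphism $\beta:\Lambda[(q-1)^{-1}]\to\mb Q(t)$, with $\beta(q)=t^2$.

Let $M$ be an Enriques surface. Its Brauer group is $H^3(M,\mb Z)=\mb Z/2$. Period and index agree on complex surfaces \cite{deJong}, so the non-zero class is represented by a smooth conic bundle $P\to M$. Let $\XX\to M$ be the corresponding $\mb G_m$-gerbe. Then $\In\XX=\mb G_m\times\XX$, and the projective bundle of Example \ref{ex:gerbe} gives $\{\In\XX\}=[P]/(q+1)$.

The mod $2$ Euler class of the sphere bundle $P\to M$ is the reduction of the Brauer class, so it generates $H^3(M,\mb F_2)=\mb F_2$. Cup product with it is an isomorphism $H^0\to H^3$, and by Poincar\'e duality also an isomorphism $H^1\to H^4$. The Gysin sequence gives $\beta[P]=(1+t^2)\beta[M]-t^2(1+t)^2$. Therefore
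$$\beta\{\In\XX\}=\beta[M]-\frac{t^2(1+t)^2}{1+t^2},$$
which has a pole at $t^2=-1$. So $\{\In\XX\}$ is not in the image of $K(\Var)[q^{-1}]$.
\end{ex}

\end{document}
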